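# Subextensive Entanglement from Local-Measurement-Only Dynamics of a Fermion Chain with Ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-commuting local measurements can entangle a system that has no dynamics of its own. From simulations of up to 20 sites, Bera, Gornyi, Banerjee, and Gefen concluded that a fixed sweep of one-body measurements, on a fermion chain coupled to an ancilla chain, generates volume-law entanglement. We prove that this model obeys neither a volume law nor an area law, at any coupling for which the detector can click. Starting from an occupation-number product state, the Born-averaged von Neumann entropy of $\ell$ sites after $t$ sweeps is at most $C\min(\ell^{1/3},t^{1/4})$, uniformly in the system size. At half filling, all pure initial states lead to the same long-time entropy, up to an additive constant. This entropy grows at least as $\ln\ell$ and at most as $\ell^{1/3}$, and the mutual information between the two halves of the chain obeys the same bounds. The upper exponent is the one predicted by field theory for measurement-induced Lévy flights.

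## I. Introduction

Local measurements compete with entangling unitary evolution and can drive a transition from volume-law to area-law entanglement [1,2]. When the measured operators do not commute, they also create entanglement. Random measurements of sufficiently long Pauli strings sustain a volume law with no unitary evolution [3,4]. This raises the question of how much entanglement a fixed sequence of local one-body measurements can produce.

For free fermions, much less than a volume law is expected. Monitoring the site densities of a chain is predicted to give an area law [5,6]. Fidkowski, Haah, and Hastings [7] proved polynomial-time purification for measurements of Haar-random fermion modes and argued from it against a volume-law phase. Poboiko *et al.* [8] studied two-site measurements that leave one momentum undamped. Their replica sigma model and simulations give $S\propto\ell^{1/3}$, and they expect the same law when only every second site is monitored. We know of no proof of this law, either as an upper or as a lower bound.

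Bera, Gornyi, Banerjee, and Gefen [9] proposed a protocol that appeared to escape these limits. A detector qubit couples to the hopping between two neighboring sites of a main chain and one site of an ancilla chain. They reported a volume law and attributed it to a loss of Gaussianity. In their simulations, half of the main chain contains between two and five sites.

In this work we analyze that model at arbitrary size $L$ and show that the volume law does not persist. Table I compares the conclusions.

| Initial state | $S_B$ and $I_{BB'}$ in Ref. [9] | $S_B$ and $I_{BB'}$ proved here | $S_{\rm main}$ proved here |
|---|---|---|---|
| product | volume | between $\ln L$ and $L^{1/3}$ | $0$, as in Ref. [9] |
| equal superposition | $\ln L$ | between $\ln L$ and $L^{1/3}$ | $\le\ln2$ |
| random superposition | volume | between $\ln L$ and $L^{1/3}$ | $\le\ln2$ |
| any other pure state | not studied | between $\ln L$ and $L^{1/3}$ | $\le\ln2$ |

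*Table I. Long-time, trajectory-averaged entanglement at half filling. $B$ and $B'$ are the halves of the main chain, and $S_{\rm main}$ is the entanglement between the two chains.*

There are three results.

1. Trajectories that start from product states are exactly Gaussian. Their mean entropy is at most $C\min(\ell^{1/3},t^{1/4})$ (Theorem 1).
2. The long-time entropy depends on the initial state only through a bounded additive term, even for non-Gaussian initial states (Theorem 2).
3. The long-time entropy grows at least logarithmically, so no choice of a nontrivial coupling gives an area law (Theorem 3).

The role of the undamped momentum and the exponent $1/3$ are due to Ref. [8]. Our proof estimates the charge of a region from the measurement record with a slowly varying test function, an idea taken from the rigidity theory of point processes [10]. It then passes from counting statistics to entropy, in the spirit of Klich and Levitov [11]. The main new tool is an inequality that bounds Born-averaged counting statistics by a deterministic single-particle scattering matrix. It yields both the upper and the lower bound, without replicas.

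Section II introduces the model. Section III treats the evolution from product states, Sec. IV the stationary distribution, and Sec. V its scaling with size. We conclude in Sec. VI. Two lemmas are proved in the Appendices.

## II. Measurement-only model

### A. System-detector coupling

The main and ancilla chains each have $N=L/2\ge4$ sites, with fermion operators $c_j$ and $a_j$. We allow either boundary condition, $c_{N+1}=\varsigma c_1$ with $\varsigma=\pm1$. Block $j$ couples to a detector qubit through

$$
H_j=\theta\,\mathcal M_j\,\sigma^x,\qquad 
\mathcal M_j=\tfrac1{\sqrt2}(c_j^\dagger+c_{j+1}^\dagger)\,a_j+\text{H.c.}
\tag{1}
$$

Here $\theta$ is the parameter $\tilde\alpha$ of Ref. [9]. The detector is prepared in $|\!\uparrow\rangle$, the unitary $e^{-iH_j}$ acts, and $\sigma^z$ is measured. We call this operation a *gate*. One sweep applies the gates $j=1,\dots,N$ in order, and $t$ counts sweeps. The symbol $\mathbb E$ denotes the Born average.

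We write $s=\sin\theta$ and $p=\sin^2(\theta/2)$. If $s=0$, the detector never clicks and the gates at most permute sites. We therefore assume $s\ne0$, so that $0<p<1$.

Throughout, $C$ and $\kappa$, with or without subscripts, are positive constants that depend only on $\theta$. Those without subscripts may change from line to line. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

### B. Kraus operators and the role of the ancilla chain

The Kraus operators are

$$
K_{j\uparrow}=\cos(\theta\mathcal M_j),\qquad K_{j\downarrow}=-i\sin(\theta\mathcal M_j).
\tag{2}
$$

Each application of $\mathcal M_j$ flips the ancilla occupation $n_j^a$. Hence $K_{j\uparrow}$ preserves $n^a_j$ and $K_{j\downarrow}$ flips it. Definite ancilla occupations therefore stay definite, as noted in Ref. [9].

This has a further consequence, because $K_{j\uparrow}+K_{j\downarrow}=e^{-i\theta\mathcal M_j}$. On a state with definite $n^a_j$, *a gate is the free-fermion unitary $e^{-i\theta\mathcal M_j}$ followed by a projective measurement of $n_j^a$.*

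Both steps map Slater determinants to Slater determinants [12]. For the measurement, choose the occupied orbitals so that at most one has a component on $a_j$. The projection then changes only that orbital. Thus, although the operators (2) are not Gaussian on the full Fock space, every trajectory from an occupation-number product state is Gaussian. Along such a trajectory the main chain is pure and has a definite particle number.

### C. Blockwise single-particle evolution

Number the gates consecutively, so that gate $n$ acts on block $n$ modulo $N$. Let $e_x$ be the site orbitals of the main chain, with $e_{N+1}=\varsigma e_1$. Put $b_j=(e_j+e_{j+1})/\sqrt2$ for $1\le j\le N$ and extend $b_j$ periodically. On the main chain and the active ancilla, the single-particle unitary is

$$
u_n=\begin{pmatrix}T_n&-is\,b_n\\-is\,b_n^\dagger&\cos\theta\end{pmatrix},
\qquad T_n=1-2p\,b_nb_n^\dagger,\qquad T_n^2=1-s^2b_nb_n^\dagger .
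\tag{3}
$$

The damping of the main chain is governed by $\Delta=\sum_{j=1}^Nb_jb_j^\dagger$. Its eigenvectors are plane waves of momentum $\pi+\xi$, with $e^{i\xi N}=\varsigma(-1)^N$, and its eigenvalues are $2\sin^2(\xi/2)$. The $i$th smallest nonzero eigenvalue therefore satisfies

$$
\frac{i^2}{2N^2}\le\mu_i\le\frac{2\pi^2i^2}{N^2}.
\tag{4}
$$

If $\varsigma=(-1)^N$, there is also a *dark orbital* $\eta\propto\sum_x(-1)^xe_x$, orthogonal to every $b_j$.

Now give each gate its own copy of the ancilla mode. Then $t$ sweeps define a unitary scattering matrix

$$
\mathsf U=u_{Nt}\cdots u_1\qquad\text{on }\mathbb C^N\oplus\mathbb C^{Nt}.
\tag{5}
$$

Its columns are *inputs* $i$ and its rows are *outputs* $o$. We call both *terminals* and place them in space-time. The two *gate terminals* of gate $n$ lie at position $n$ modulo $N$ and time $n/N$. The *site terminals* lie at $(x,0)$ for inputs and at $(x,t)$ for outputs.

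Fix one terminal and draw the opposite one with probability $|\mathsf U_{oi}|^2$. Let $D$ be the distance between them on the ring and $\Theta$ their separation in time. We write $\langle X;E\rangle$ for the mean of $X$ times the indicator of the event $E$.

**Lemma 1.** *For $1\le\tau\le N^2$ and any fixed input or output,*

$$
\begin{aligned}
\text{gate terminal:}\quad&\Pr(\Theta\ge\tau)\le C\tau^{-3/2},&&\langle D^{5/2};\Theta\le\tau\rangle\le C,\\
\text{site terminal:}\quad&\Pr(\Theta\ge\tau)\le C\tau^{-1/2},&&\langle D^{5/2};\Theta\le\tau\rangle\le C\tau .
\end{aligned}
\tag{6}
$$

The proof is in Appendix A. Integrating the tails gives $\langle\min(1,\Theta/\tau)^2\rangle\le C\tau^{-3/2}$ for a gate terminal and $\le C\tau^{-1/2}$ for a site terminal.

### D. Entanglement measures

Let $A$ be an interval of $\ell$ main-chain sites, $S_A$ its von Neumann entropy, and $N_A$ its particle number. The mutual information between the halves of the main chain is $I_{BB'}=S_B+S_{B'}-S_{\rm main}$.

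For a Slater determinant, let $G$ project onto the occupied main-chain orbitals, and let $\zeta_i$ be the eigenvalues of its restriction to $A$. With $h$ the binary entropy, the standard formulas are [11,13]

$$
S_A=\sum_ih(\zeta_i),\qquad
\langle e^{\lambda N_A}\rangle\langle e^{-\lambda N_A}\rangle=\prod_i\big[1+(2\cosh\lambda-2)\,\zeta_i(1-\zeta_i)\big].
\tag{7}
$$

Since $h(\zeta)\ge\zeta(1-\zeta)$ and $G^2=G$, we also have

$$
S_A\ge\sum_{x\in A,\;y\notin A}|G_{xy}|^2 .
\tag{8}
$$

For a single-particle matrix $O$ we write $\hat O=\sum_{xy}O_{xy}c_x^\dagger c_y$.

## III. Evolution of entanglement from product states

**Theorem 1.** *For every occupation-number product initial state, every $N\ge4$, every interval $A$ of $\ell$ sites, and every $t\ge1$,*

$$
\mathbb E\,S_A(t)\le C\min(\ell^{1/3},\,t^{1/4}).
\tag{9}
$$

The exponent comes from a balance of two errors. Suppose an observer infers $N_A$ from the last $\tau$ sweeps of the record. Transport contributes a variance of order $\tau/\ell$. Slow modes that have not yet reached an ancilla contribute $\ell/\sqrt\tau$. At $\tau=\ell^{4/3}$ both equal $\ell^{1/3}$. The rest of this section turns this balance into a proof.

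### A. Counting statistics along quantum trajectories

Let $\psi$ be a main-chain Slater determinant whose orthonormal orbitals are the columns of $\Phi$. For a positive definite $N\times N$ matrix $E$, define $\mathcal Z_\psi(E)=\det(\Phi^\dagger E\Phi)$. Then $\langle e^{\hat O}\rangle_\psi=\mathcal Z_\psi(e^O)$. We write $[X]_0$ for the main-chain block of a matrix $X$.

**Lemma 2.** *Let the main chain start in a Slater determinant $\psi_0$, with definite ancilla occupations. For Hermitian $O$ and real $g_1,\dots,g_{Nt}$, set $\Omega=\mathsf U^\dagger(O\oplus\operatorname{diag}g)\,\mathsf U$. Then, after $t$ sweeps,*

$$
\mathbb E\ln\big[\langle e^{\hat O}\rangle\langle e^{-\hat O}\rangle\big]
\le\sum_\pm\ln\mathcal Z_{\psi_0}\big([e^{\pm\Omega}]_0\big)
+\sum_{n=1}^{Nt}\ln\big[(e^{\Omega})_{nn}(e^{-\Omega})_{nn}\big].
\tag{10}
$$

*Proof.* Define deterministic positive definite matrices backward in time by

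$$
E^\pm_{Nt}=e^{\pm O},\qquad F_n^\pm=u_n^\dagger(E_n^\pm\oplus e^{\pm g_n})u_n,\qquad E^\pm_{n-1}=[F_n^\pm]_0 .
$$

Ancilla copy $n$ is touched only by gate $n$. Therefore $E_0^\pm=[e^{\pm\Omega}]_0$, and the ancilla entry of $F_n^\pm$ is $(e^{\pm\Omega})_{nn}$.

Condition on the record before gate $n$. Let $\psi$ and $\nu\in\{0,1\}$ be the main-chain state and the active ancilla occupation before the gate, and $\psi'$, $\nu'$ those after it. By Sec. II B, the conditional mean of $e^{\pm g_n\nu'}\mathcal Z_{\psi'}(E_n^\pm)$ is the determinant of $F_n^\pm$ compressed to the occupied orbitals of $\psi\otimes|\nu\rangle$.

Fischer's inequality states that the determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks [14]. It gives

$$
\mathbb E\big[e^{\pm g_n\nu'}\mathcal Z_{\psi'}(E_n^\pm)\,\big|\,\psi,\nu\big]
\le\mathcal Z_\psi(E^\pm_{n-1})\,\big[(e^{\pm\Omega})_{nn}\big]^\nu .
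$$

Take logarithms, apply Jensen's inequality, and add the two signs. The terms $\pm g_n\nu'$ cancel. By the Cauchy–Schwarz inequality $(e^\Omega)_{nn}(e^{-\Omega})_{nn}\ge1$, so $\nu$ may be replaced by $1$. Averaging and summing over $n$ proves (10). ∎

The last step removes all dependence on the ancilla occupations, which carry the memory of earlier outcomes.

Now let the initial state be a product state. Let $\phi$ be any function on space-time with values in $[0,1]$ that equals the indicator $\mathbf 1_A$ at time $t$. Apply Lemma 2 with $O=\lambda\mathbf 1_A$ and $g_n=\lambda\phi(n)$, where $\lambda\ge1$.

The determinants in (10) are now principal minors, so each is at most the product of its diagonal entries. The right-hand side of (10) is thus at most $\sum_i\ln[(e^\Omega)_{ii}(e^{-\Omega})_{ii}]$, summed over all inputs. Multiply the two factors by $e^{\mp\lambda\phi(i)}$ and use $\ln x\le x-1$ for each. This bounds the sum by

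$$
\sum_{i,o}|\mathsf U_{oi}|^2\big\{2\cosh\big(\lambda[\phi(o)-\phi(i)]\big)-2\big\}.
$$

For $|\delta|\le1$, the Taylor series gives $2\cosh(\lambda\delta)-2\le\lambda^2\delta^2+e^\lambda\delta^4$. We obtain

$$
\Lambda(\lambda):=\mathbb E\ln\big[\langle e^{\lambda N_A}\rangle\langle e^{-\lambda N_A}\rangle\big]
\le\lambda^2\mathcal E_2(\phi)+e^\lambda\mathcal E_4(\phi),
\tag{11}
$$

where

$$
\mathcal E_q(\phi)=\sum_{i,o}|\mathsf U_{oi}|^2\,|\phi(o)-\phi(i)|^q .
\tag{12}
$$

Note that $\mathcal E_q^{1/q}$ is a seminorm.

### B. Choice of the test function

Let $R$ be the smallest power of two with $R\ge\min(\ell,t^{3/4})$. Put $\lambda_*=\lceil\ln(4R^{4/3})\rceil$ and fix $1\le\lambda\le\lambda_*$. For $r=1,2,4,\dots,R$ define

$$
f_r(x)=\Big(1-\frac{\operatorname{dist}(x,A)}r\Big)_+,\qquad
w_r(t')=\Big(1-\frac{t-t'}{\tau_r}\Big)_+,\qquad
\tau_r=\min(\lambda^4r^{4/3},N^2).
$$

If $t^{3/4}<\ell$, replace $w_R$ by the constant $1$. Since $\lambda_*^4R^{4/3}\le CN^2$, we always have $\tau_r\ge\kappa\lambda^4r^{4/3}$. Set

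$$
\phi=\sum_r\phi_r,\qquad \phi_r=(f_r-f_{2r})\,w_r\quad(r<R),\qquad\phi_R=f_Rw_R .
$$

At time $t$ the sum equals $f_1=\mathbf 1_A$. Summation by parts gives $\phi=\sum_rf_r(w_r-w_{r/2})$, with $w_{1/2}=0$. As $w_r$ is nondecreasing in $r$, it follows that $0\le\phi\le1$.

Consider a piece $\phi_r$ that has a time cutoff. Its support contains at most $Cr\tau_r$ gate terminals and $Cr$ site terminals. Every nonzero term of (12) has at least one end in this support, and

$$
|\phi_r(o)-\phi_r(i)|\le\min(1,\Theta/\tau_r)+C\min(1,D/r)\,\mathbf 1_{\Theta\le\tau_r}.
$$

Since $D$ is an integer, $\min(1,D/r)^2\le D^{5/2}/r^2$ and $\min(1,D/r)^4\le(D/r)^{5/2}$. Lemma 1 now yields

$$
\begin{aligned}
\mathcal E_2(\phi_r)&\le C\big(r\tau_r^{-1/2}+\tau_rr^{-1}\big)\le C\lambda^4r^{1/3},\\
\mathcal E_4(\phi_r)&\le C\big(r\tau_r^{-1/2}+\tau_rr^{-3/2}\big)\le C\big(\lambda^{-2}r^{1/3}+\lambda^4r^{-1/6}\big).
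\end{aligned}
\tag{13}
$$

It remains to treat $\phi_R=f_R$ when $t^{3/4}<\ell$. In that case $t\le\min(R^{4/3},N^2)$. By Lemma 1 with $\tau=t$, the moments $\langle D^{5/2}\rangle$ of all inputs at a given position sum to at most $Ct$.

The positions within $2R$ of an end of $A$ therefore contribute at most $Ct/R$ to $\mathcal E_2$ and $CtR^{-3/2}$ to $\mathcal E_4$. A position at distance $y>2R$ from the nearer end contributes only if $D\ge y/2$. These positions add at most $Ct\sum_{y>2R}y^{-5/2}\le CtR^{-3/2}$. So the final bounds in (13) hold for this piece too.

Apply the triangle inequality for $\mathcal E_q^{1/q}$. All sums over $r$ are geometric, and (11) becomes

$$
\Lambda(\lambda)\le C\big[\lambda^6R^{1/3}+e^\lambda\big(\lambda^{-2}R^{1/3}+\lambda^4\big)\big],\qquad1\le\lambda\le\lambda_* .
\tag{14}
$$

### C. From counting statistics to entropy

Put $x_i=\zeta_i(1-\zeta_i)\le1/4$, and let $m$ be the number of nonzero $x_i$. The Schmidt rank of the state is $2^m$. Only two gates per sweep cross an end of $A$. Each acts on two main-chain sites and multiplies the Schmidt rank by at most four. Hence $m\le\min(\ell,4t)\le4R^{4/3}\le e^{\lambda_*}$.

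With $\lambda$ running over the positive integers, we have the elementary bounds

$$
h(\zeta_i)\le Cx_i\ln\frac1{x_i}\le C\sum_{\lambda\ge1}\min(x_i,e^{-\lambda}),
$$

$$
\min(x_i,e^{-\lambda})\le Ce^{-\lambda}\ln\big[1+(2\cosh\lambda-2)x_i\big].
$$

The terms with $\lambda>\lambda_*$ contribute at most $Cme^{-\lambda_*}\le C$ to $S_A$. For the other terms we use (7) and (14):

$$
\mathbb E\,S_A\le C+C\sum_{\lambda=1}^{\lambda_*}e^{-\lambda}\Lambda(\lambda)\le C\big(R^{1/3}+\lambda_*^5\big)\le CR^{1/3}.
$$

This proves Theorem 1. ∎

## IV. Long-time states and stationary distribution

From now on the two chains together hold $N$ particles, as in Ref. [9]. Let $\Psi_p$ be the state with a full main chain and an empty ancilla chain.

**Theorem 2.** *For the initial state $\Psi_p$, the limit $S_A^\infty=\lim_{t\to\infty}\mathbb E\,S_A(t)$ exists. For every half-filled pure initial state,*

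$$
\limsup_{t\to\infty}\big|\mathbb E\,S_A(t)-S_A^\infty\big|\le3\ln2,\qquad
\limsup_{t\to\infty}\mathbb E\,S_{\rm main}(t)\le\ln2 .
\tag{15}
$$

### A. Initial states with definite ancilla occupations

If the dark orbital exists, its occupation $d$ is conserved and splits the half-filled space into $\mathcal H_0\oplus\mathcal H_1$. The particle-hole map $c_j\to c_j^\dagger$, $a_j\to-a_j^\dagger$ preserves each $\mathcal M_j$ and all entropies, and it exchanges the two sectors. It therefore suffices to study $\mathcal H_1$. If there is no dark orbital, $\mathcal H_1$ denotes the whole half-filled space.

**Lemma 3.** *Let $(\mathcal V_n)$ be a periodic sequence of nonzero subspaces of $\mathcal H_1$, each invariant under all $n_j^a$. Suppose that $K_{n\sigma}\mathcal V_{n-1}\subset\mathcal V_n$ for all $n$ and $\sigma$. Then $\mathcal V_n=\mathcal H_1$ for all $n$.*

The proof is in Appendix B.

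Call a pure state in $\mathcal H_1$ *resolved* if its ancilla occupations are definite. It need not be Gaussian. The sweeps define a Markov chain on the compact set of resolved states. At half filling, $\Psi_p$ is the only state with an empty ancilla chain, so the process restarts whenever that chain empties.

Fix a resolved initial state and an integer $m\ge1$. Let $\mathcal V_n$ be the span of the states reachable after a number of gates congruent to $n$ modulo $mN$. Lemma 3 gives $\mathcal V_N=\mathcal H_1$. Some state reachable at a time $t\equiv1\pmod m$ therefore overlaps $\Psi_p$. Being resolved, it equals $\Psi_p$.

Thus $\Psi_p$ is reachable from every resolved state. Its own return times have greatest common divisor one, since $m$ was arbitrary, and so they include all large integers. The probability of being at $\Psi_p$ at a given time is continuous in the initial state. By compactness, there is one time at which this probability has a positive lower bound over all resolved initial states.

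This is Doeblin's condition [15]. It implies that the chain has a unique stationary distribution, that it converges to this distribution in total variation from every resolved state, and that time averages of bounded observables converge almost surely to their stationary values. We write $\mathbb E_\infty$ for the stationary average. In particular, $S_A^\infty=\mathbb E_\infty S_A$.

The stationary distribution has two further properties.

* It is supported on Slater determinants, because it is the limit reached from $\Psi_p$.
* Its mean density matrix $\bar\rho$ is maximally mixed on $\mathcal H_1$. Indeed, $\sum_\sigma K_{j\sigma}K_{j\sigma}^\dagger=1$, so a uniform mixture over an orthonormal basis of resolved states keeps this mean at all times.

### B. Superposition initial states

Decompose an arbitrary half-filled state as $\Psi=\sum_z\Psi_z$. The label $z=(a,d)$ lists the initial ancilla configuration and, when there is a dark orbital, its occupation.

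Let $K_\omega$ be the product of Kraus operators for a record $\omega$. The vector $K_\omega\Psi_z$ has the same $d$, and its ancilla configuration is $a+\beta$ modulo $2$, where $\beta_j$ is the parity of the number of clicks at block $j$. These vectors are orthogonal for different $z$. Hence $\Pr(z,\omega)=\|K_\omega\Psi_z\|^2$ is a joint distribution whose marginal on $\omega$ is the Born distribution.

*The record almost determines $z$.* Given $z$, the long-time frequency of an ancilla configuration with $k$ particles is almost surely proportional to the dimension of the corresponding subspace. This dimension is

$$
\binom{N-1}{k}\ \ (d=1),\qquad\binom{N-1}{k-1}\ \ (d=0),\qquad\binom Nk\ \ (\text{no dark orbital}).
$$

The rarest configurations are, respectively, the full one, the empty one, and both.

Let $\beta_*$ be a click-parity string of least long-time frequency, and $\bar\beta_*$ its complement. With a dark orbital, $z$ is $(\bar\beta_*,1)$ or $(\beta_*,0)$. Without one, $a$ is $\beta_*$ or $\bar\beta_*$. The infinite record thus leaves at most two values of $z$. By martingale convergence, the conditional Shannon entropy given the first $t$ sweeps satisfies

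$$
\lim_{t\to\infty}H(z\,|\,\omega)\le\ln2 .
\tag{16}
$$

*Consequences for entanglement.* The entropy $S_{\rm main}$ equals the entropy of the ancilla chain, which is at most the Shannon entropy of its occupations. So $\mathbb E\,S_{\rm main}\le H(z|\omega)$, which gives the second bound in (15).

Let $A'$ consist of the orbitals supported in $A$ and orthogonal to $\eta$, with $A'=A$ if there is no dark orbital. At most one mode has been removed, so $|S_A-S_{A'}|\le\ln2$. Observables of $A'$ commute with the dark and ancilla occupations. The reduced state of $A'$ is therefore the mixture of the reduced states of the components, with weights $\Pr(z|\omega)$.

The entropy of a mixture exceeds the mean entropy of its components by an amount between zero and the Shannon entropy of the weights. Hence

$$
\Big|\mathbb E\,S_A(t)-\sum_z\|\Psi_z\|^2\,\mathbb E_zS_A(t)\Big|\le2\ln2+H(z|\omega),
$$

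where $\mathbb E_z$ refers to the normalized initial state $\Psi_z$. Each $\mathbb E_zS_A(t)$ tends to $S_A^\infty$ by Sec. IV A. Together with (16), this proves Theorem 2. ∎

## V. System-size scaling of the long-time entanglement

**Theorem 3.** *For every interval of $\ell\le N/2$ sites,*

$$
\kappa\ln\ell-C\le S_A^\infty\le C\ell^{1/3}.
\tag{17}
$$

By Theorem 2, the same bounds hold at long times for every half-filled pure initial state. With $\ell$ replaced by $L$, they hold for $I_{BB'}$ as well. This gives Table I.

The upper bound follows from Theorem 1. For the lower bound, we show that the record partly reveals the occupations of the slow modes, and that short-range correlations cannot account for this. We may assume that $N$ exceeds a constant, since smaller sizes are absorbed into $C$. Put $\Gamma=G-\frac12$.

### A. Fluctuations in the mean state

For Hermitian $O$,

$$
\operatorname{Var}_{\bar\rho}\hat O\le\gamma\|O\|_2^2,\qquad\gamma=\frac N{4N-2}.
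\tag{18}
$$

To see this, consider the maximally mixed state of $k$ fermions in $m$ modes. In the eigenbasis of $O$, it amounts to sampling without replacement, which gives a variance of at most $\frac{k(m-k)}{m(m-1)}\|O\|_2^2$. The coefficient equals $\gamma$ both for $(m,k)=(2N,N)$ and for $(2N-1,N-1)$.

In the second case there is also a filled dark orbital. The vector $v=(1-\eta\eta^\dagger)O\eta$ then adds $\frac N{2N-1}\|v\|^2=2\gamma\|v\|^2$ to the variance and $2\|v\|^2$ to $\|O\|_2^2$. So (18) holds in both cases.

By the law of total variance, (18) bounds both the mean quantum variance of $\hat O$ and the variance of $\operatorname{tr}(O\Gamma)$ between trajectories. Moreover, $\|\mathbb E_\infty\Gamma\|_2^2$ is either $0$ or $\frac14+\frac{N-1}{4(2N-1)^2}$, so it is at most $\frac12$. Since $\gamma\le\frac12$, we find

$$
\mathbb E_\infty\operatorname{Var}\hat O\le\gamma\|O\|_2^2,\qquad
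\mathbb E_\infty|\operatorname{tr}(O\Gamma)|^2\le\|O\|_2^2 .
\tag{19}
$$

The second bound extends to all complex matrices by splitting them into Hermitian and anti-Hermitian parts.

### B. Partial purification of the slow modes

Let $\chi$ project onto $k$ plane waves with eigenvalues $\mu_1,\dots,\mu_k$.

**Lemma 4.** *There are constants $\kappa_0,\kappa_1$ such that, for $N\ge C$ and $1\le k\le\kappa_0N$,*

$$
\mathbb E_\infty\|\chi\Gamma\chi\|_2^2\ge\kappa_1k .
\tag{20}
$$

*Proof.* Multiply $O$ and $g$ in Lemma 2 by a small parameter and compare the second-order terms. This gives

$$
\mathbb E\operatorname{Var}\hat O\le\operatorname{Var}_{\psi_0}\widehat{[\Omega]_0}+{\sum}'|\Omega_{ii'}|^2 ,
\tag{21}
$$

where the primed sum runs over the off-diagonal entries outside the main-chain block.

Run $\tau\le N^2$ sweeps from the stationary distribution, and put $y=k\sqrt\tau/N$. Let $\varphi$ be the time of a terminal divided by $\tau$, and let $\varphi_{\rm in}$ and $\varphi_{\rm out}$ be the corresponding diagonal matrices. For $\epsilon>0$ choose $O=\chi-\epsilon$ and $g_n=-\epsilon\varphi(n)$. The main-chain particle number is definite, so $\operatorname{Var}\hat O=\operatorname{Var}\hat\chi$. Extending $\chi$ by zero, we have

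$$
\Omega=\chi-\epsilon\varphi_{\rm in}+Z,\qquad Z=Z_1-\epsilon Z_2,
$$

$$
Z_1=\mathsf U^\dagger\chi\mathsf U-\chi,\qquad Z_2=\mathsf U^\dagger\varphi_{\rm out}\mathsf U-\varphi_{\rm in}.
$$

Here $[\Omega]_0=\chi+[Z]_0$, and the entries in the primed sum are entries of $Z$. Stationarity, (19), and (21) give

$$
\mathbb E_\infty\operatorname{Var}\hat\chi\le\gamma k+2\gamma\operatorname{tr}(\chi Z)+\|Z\|_2^2 .
\tag{22}
$$

Next we show that a slow mode changes little in $\tau$ sweeps. Let $v$ be one of the $k$ normalized plane waves. Set $v_n=T_n\cdots T_1v$, $\alpha_n=b_n^\dagger v_{n-1}$, and $\delta=1-\operatorname{Re}(v^\dagger v_{N\tau})$. By (3),

$$
v-v_{N\tau}=2p\sum_n\alpha_nb_n,\qquad s^2\sum_n|\alpha_n|^2=1-\|v_{N\tau}\|^2\le2\delta .
$$

Since $\sum_n|b_n^\dagger v|^2\le\tau\mu_k$, the Cauchy–Schwarz inequality gives $\delta\le2p(\tau\mu_k)^{1/2}(2\delta/s^2)^{1/2}$. With (4), this means $\delta\le Cy^2$.

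For $y$ below a small constant, we obtain four estimates.

* $\|Z_1\|_2^2=2k-2\|\chi\mathsf U\chi\|_2^2\le Cky^2$.
* $\operatorname{tr}(\chi Z_1)=\|\chi\mathsf U\chi\|_2^2-k\le0$.
* $\operatorname{tr}(\chi Z_2)\ge\sum_v\|v_{N\tau}\|^2\ge k/2$, because $\varphi$ is nonnegative, vanishes on the initial sites, and equals one on the final sites.
* $\|Z_2\|_2^2=\mathcal E_2(\varphi)\le CN\tau^{-1/2}=Ck/y$, by Lemma 1 applied to $N\tau$ gate inputs and $N$ site inputs.

Insert these into (22) and use $\gamma\ge1/4$. Then choose $\epsilon=y/(8C_1)$:

$$
\frac1k\,\mathbb E_\infty\operatorname{Var}\hat\chi
\le\gamma-\frac\epsilon4+C_1\Big(y^2+\frac{\epsilon^2}y\Big)
=\gamma-\frac y{64C_1}+C_1y^2 .
$$

Take $\kappa_0<1$ small enough and $\tau=\lfloor(\kappa_0N/k)^2\rfloor$. Then $1\le\tau\le N^2$ and $\kappa_0/2\le y\le\kappa_0$, and the right-hand side is at most $\gamma-2\kappa_1$ for some $\kappa_1>0$. For large $N$ we have $\gamma\le\frac14+\kappa_1$. Finally, Wick's theorem gives $\operatorname{Var}\hat\chi=k/4-\|\chi\Gamma\chi\|_2^2$, and (20) follows. ∎

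### C. Long-range correlations

For an integer $r\ge1$ define

$$
J(r)=\frac1N\sum_{\operatorname{dist}(x,y)\ge r}\mathbb E_\infty|G_{xy}|^2 .
$$

Let $\Gamma^<$ be the part of $\Gamma$ with $\operatorname{dist}(x,y)<r$. For two plane waves $v$ and $v'$, we can write $v^\dagger\Gamma^<v'=\operatorname{tr}(O\Gamma)$, where $O$ has at most $2rN$ nonzero entries, each of modulus $1/N$. The second bound in (19) then gives $\mathbb E_\infty\|\chi\Gamma^<\chi\|_2^2\le2k^2r/N$. Combining this with Lemma 4,

$$
\kappa_1k\le2NJ(r)+4k^2r/N .
$$

Choose $k=\lfloor\kappa_2N/r\rfloor$ with $\kappa_2=\min(\kappa_0,\kappa_1/8)$. The last term is then at most $\kappa_1k/2$, and

$$
J(r)\ge\kappa/r\qquad(1\le r\le\kappa_2N).
\tag{23}
$$

For $\ell\le N/2$, exactly $\min(\operatorname{dist}(x,y),\ell)$ translates of $A$ contain $x$ but not $y$. Averaging (8) over the translates yields

$$
\frac1N\sum_{n=1}^NS^\infty_{A+n}\ge\sum_{r=1}^\ell J(r)\ge\kappa\ln\ell-C .
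\tag{24}
$$

### D. Dependence on the position of the interval

A sweep has a starting block, so we must still compare the translates. Let $\mathsf P_n$ be the distribution obtained from the stationary one after $n$ further gates. It is stationary for the sweep that starts at block $n+1$.

The translation $c_j\to c_{j+1}$, $a_j\to a_{j+1}$, with $a_{N+1}=\varsigma a_1$, preserves $\mathcal H_1$ and maps $\mathcal M_j$ to $\mathcal M_{j+1}$. By uniqueness, $\mathsf P_n$ is the translate of $\mathsf P_0$ by $n$ sites. The mean of $S_A$ under $\mathsf P_n$ is therefore $S^\infty_{A-n}$.

Given the ancilla occupation, a gate is a measurement on two sites of the pure main chain. If both sites are on the same side of the cut, the gate cannot raise the mean entropy, by concavity. If the gate crosses the cut, the same statement applies to $A$ with the touched site removed, so the mean of $S_A$ rises by at most $2\ln2$.

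Two gates per period cross the cut. The periodic sequence $S^\infty_{A-n}$ therefore varies by at most $4\ln2$. Together with (24), this proves Theorem 3. ∎

## VI. Discussion and conclusion

The one-body protocol of Ref. [9] generates unbounded entanglement by local, non-random measurements alone, but the entanglement is subextensive. The loss of Gaussianity invoked to explain a volume law does not occur along trajectories from product states. Non-Gaussian initial states change the long-time entropy by a bounded amount. In particular, the equal and random superpositions cannot have different asymptotic scaling laws. The area law reported between the two chains does hold, with the bound $\ln2$.

Our bounds do not conflict with the data for $L\le20$. They exclude the linear extrapolation of those data. Since the trajectories are Slater determinants, much larger systems can be simulated at polynomial cost per sweep.

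Two limitations remain. First, we have not closed the gap between $\ln\ell$ and $\ell^{1/3}$. The theory of Ref. [8] suggests that the upper bound is attained, but we have no proof of this. Second, Theorem 2 takes $t\to\infty$ at fixed size and gives no useful convergence rate, whereas Theorem 1 holds uniformly in time and size. The three-body model of Ref. [9] is not treated here.

The proof of Theorem 1 never uses how the ancilla occupations arise. Resetting or flipping them between gates, even by feedback from the whole record, therefore cannot produce a volume law from a product state.

## Appendix A: Proof of Lemma 1

Each $u_n$ is symmetric, so $\mathsf U^{\mathsf T}$ is the same circuit with the gates in reverse order. A reflection of the ring restores the original order, and the terminal conventions then change $D$ and $\Theta$ by at most one. It therefore suffices to treat a fixed input.

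### 1. Duration of a flight

We use an argument of Nash type [16]. Let $W_n=T_n\cdots T_1$, and let $\Pi$ project onto the range of $\Delta$. Define

$$
Y(n)=\|W_n\Pi\|_2^2,\qquad Q(n)=s^2\|W_nb_0\|^2 .
$$

The shift $e_x\to e_{x+1}$ maps $T_n$ to $T_{n+1}$ and commutes with $\Pi$. Hence $Q(n)$ is the probability that a particle entering at any given gate is in the main chain $n$ gates later. It is nonincreasing in $n$. The shift also gives $Y(n+1)=\|W_nT_0\Pi\|_2^2$, so by (3)

$$
Q(n)=Y(n)-Y(n+1).
\tag{A1}
$$

For any vector $v$, put $\alpha_j=b_j^\dagger W_{j-1}v$ for $1\le j\le N$. Then

$$
\|v\|^2-\|W_Nv\|^2=s^2\sum_j|\alpha_j|^2,\qquad b_j^\dagger v=\alpha_j+2p\sum_{i<j}(b_j^\dagger b_i)\,\alpha_i .
$$

The overlap matrix in the last sum has at most two nonzero entries in each row and column, each of modulus $1/2$. Its norm is at most one. Thus $v^\dagger\Delta v\le9\sum_j|\alpha_j|^2$, and

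$$
\|v\|^2-\|W_Nv\|^2\ge\tfrac{s^2}9\,v^\dagger\Delta v .
\tag{A2}
$$

For an integer $\tau\ge0$, let $\rho=W_{N\tau}\Pi W_{N\tau}^\dagger$. It satisfies $0\le\rho\le\Pi$ and $\operatorname{tr}\rho=Y(N\tau)$. Under these constraints, $\operatorname{tr}(\Delta\rho)$ is smallest when the lowest nonzero levels are filled. By (4), $\operatorname{tr}(\Delta\rho)\ge Y(N\tau)^3/(6N^2)$. Applying (A2) to the columns of $W_{N\tau}\Pi$ gives

$$
Y(N\tau+N)\le Y(N\tau)-\frac{s^2}{54N^2}\,Y(N\tau)^3 .
$$

So $Y^{-2}$ grows by at least $s^2/(27N^2)$ per sweep, and $Y(N\tau)\le CN\tau^{-1/2}$. By (A1) and the monotonicity of $Q$,

$$
Q(2N\tau)\le\frac{Y(N\tau)}{N\tau}\le C\tau^{-3/2}.
$$

This proves the time estimate for gate inputs.

For a site input with $2\le x\le N$, the first $x-2$ gates fix $e_x$. Hence $\|W_ne_x\|=\|W_{n-x+2}e_2\|$ for $n\ge N$. By monotonicity,

$$
\|W_{n+N}e_x\|^2\le\|W_ne_2\|^2\le\frac{\|W_n\|_2^2}{N-1}\le\frac{Y(n)+1}{N-1}.
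$$

For $n=N\tau$ and $\tau\le N^2$, this is at most $C\tau^{-1/2}$. The case $x=1$ follows from $e_1=\sqrt2\,b_1-e_2$, from $T_1b_1=\cos\theta\,b_1$, and from the bound on $Q$.

### 2. Length of a flight

On its two sites, the matrix of absolute values of $T_n$ is

$$
|T_n|=\begin{pmatrix}1-p&p\\p&1-p\end{pmatrix}.
$$

By convexity, $|T_nv|^2\le|T_n|\,|v|^2$ entry by entry. The squared main-chain amplitudes are therefore dominated by the distribution of a classical walker that changes site with probability $p$ at each gate it meets. The walker starts at the input site, or uniformly on the two sites of the input gate.

The probability of leaving through a later gate is at most the probability that the walker meets that gate. A walker on a final site would meet an adjacent gate in the next sweep. Thus, for $r\ge4$ and $\tau\ge1$, $\Pr(D\ge r,\Theta\le\tau)$ is at most the expected number of gates that the walker meets within $\tau+1$ sweeps at distance at least $r-1$ from the input.

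After gate $n$, the walker next meets gate $n+1$ or gate $n+N-1$. These are steps $\epsilon_k=\pm1$ in position. Each step repeats the previous one with probability $p$. Let $X_k=\epsilon_1+\dots+\epsilon_k$ be the displacement from the first gate met. Then

$$
X_k+\frac{2p-1}{2-2p}\,\epsilon_k
$$

is a martingale with bounded increments. Azuma's inequality [17] gives $\Pr(|X_k|\ge y)\le Ce^{-\kappa y^2/k}$.

A step to the left takes at least half a sweep. Within $\tau+1$ sweeps there are thus at most $4\tau$ such steps, and $X_k\ge k-8\tau$. For $k\le16\tau$ we use the requirement $|X_k|\ge r-2$. For $k>16\tau$ we use $X_k\ge k/2$. Summing over $k$,

$$
\Pr(D\ge r,\Theta\le\tau)\le C\tau e^{-\kappa r^2/\tau}+Ce^{-\kappa\tau}.
$$

In particular, $\Pr(D=r,\Theta\le r^{7/4})\le Cr^{-4}$ for all $r\ge1$. When $\Theta>D^{7/4}$, we have $D^{5/2}\le\Theta^{10/7}$. Therefore

$$
\langle D^{5/2};\Theta\le\tau\rangle\le C+\langle\Theta^{10/7};\Theta\le\tau\rangle .
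$$

For a gate input the last term is bounded, because $10/7<3/2$. For a site input with $\tau\le N^2$, it is at most $C\tau^{13/14}\le C\tau$. ∎

## Appendix B: Proof of Lemma 3

In this Appendix, $u_n$ acts on the physical single-particle space $\mathbb C^{2N}$, and $a_n$ denotes the ancilla orbital of block $n$ modulo $N$.

The unitary $K_{n\uparrow}+K_{n\downarrow}$ maps $\mathcal V_{n-1}$ into $\mathcal V_n$. By periodicity all the dimensions are equal, so this map is onto. It is therefore enough to show that $\mathcal V_0=\mathcal H_1$.

Let $\mathfrak g$ be the complex Lie algebra of single-particle matrices whose second quantizations preserve $\mathcal V_0$. Pulling the ancilla occupations back to time zero shows that $\mathfrak g$ contains $w_nw_n^\dagger$, where

$$
w_n=(u_n\cdots u_1)^\dagger a_n\quad(n\ge1),\qquad w_n=a_n\quad(1-N\le n\le0).
$$

*Connectedness.* Gates of other blocks fix $a_n$, so $w_{n-N}=(u_{n-1}\cdots u_1)^\dagger a_n$ for $n\ge1$. Using (3), and $b_{n+2}^\dagger b_n=0$ for $N\ge4$, we find

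$$
|w_{n+1}^\dagger w_{n-N}|=s^2|b_{n+1}^\dagger b_n|=\frac{s^2}2,\qquad
|w_{n+2}^\dagger w_{n-N}|=s^2|b_{n+2}^\dagger T_{n+1}b_n|=\frac{ps^2}2 .
$$

Both overlaps are nonzero for all $n\ge1$. The graph that joins non-orthogonal vectors $w_n$ is therefore connected.

*Span.* Let $v$ be orthogonal to every $w_n$. It has no ancilla component. Orthogonality to $w_1$ gives $b_1^\dagger v=0$, and hence $u_1v=v$. Continuing in this way, $b_j^\dagger v=0$ for all $j$. Conversely, the dark orbital is orthogonal to every $w_n$. The span $\mathcal B$ of the $w_n$ is thus $\eta^\perp$, or all of $\mathbb C^{2N}$ if there is no dark orbital.

*Generation.* Suppose that $\mathfrak g$ contains all matrices supported on a subspace $\mathcal W$. Suppose it also contains $ww^\dagger$, where $w=w'+w''$ has nonzero components $w'\in\mathcal W$ and $w''\perp\mathcal W$. Then $\mathfrak g$ contains

$$
ww^\dagger-w'w'^\dagger=w'w''^\dagger+w''w'^\dagger+w''w''^\dagger .
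$$

Under the commutator with the projector onto $\mathcal W$, these three terms have the distinct eigenvalues $1$, $-1$, and $0$. Each therefore belongs to $\mathfrak g$. Together with their commutators with matrices on $\mathcal W$, they supply all remaining matrices on $\mathcal W+\mathbb Cw$. Induction along the connected graph gives $\mathfrak g\supset\mathfrak{gl}(\mathcal B)$.

Finally, $\mathcal H_1$ is the exterior power $\Lambda^{N-1}\mathcal B$ if there is a dark orbital, and $\Lambda^N\mathcal B$ otherwise. Exterior powers are irreducible under $\mathfrak{gl}(\mathcal B)$. Hence $\mathcal V_0=\mathcal H_1$. ∎
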